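# Optimal Number of Replicas for Universal Approximation by Quantum Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum neural network that receives $k$ replicas of its input state outputs a polynomial of degree $k$ in that state. We determine how many replicas universal approximation requires. Consider all targets of smoothness $s$ on $d$-dimensional pure states whose values stay a margin $\delta$ inside the readout range $[-1,1]$. For uniform error $\varepsilon$, the necessary and sufficient number of replicas is of order

$$\frac{d^2}{d+L}\,\varepsilon^{-2/s}+\frac{\sqrt{d\min(d,L)}}{\delta+\varepsilon},\qquad L=\ln(e+\delta/\varepsilon).$$

The implied constants do not depend on $d$, $\varepsilon$ or $\delta$. The upper bound needs no ancillary qubit, and the lower bound holds for every width, depth and architecture. For targets that use the whole readout range the answer is $d\varepsilon^{-2/s}+\sqrt d/\varepsilon$, where the second term comes from the uncertainty principle. We also find the optimal count for Lipschitz and Hölder targets on mixed states.

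---

The universal approximation theorem guarantees that a large classical neural network can reproduce any continuous function on a compact set [1]. Its quantitative versions say how large the network must be. A quantum neural network (QNN) with quantum inputs consumes a resource that has no classical counterpart. An unknown state cannot be copied, so all nonlinearity must be paid for with replicas of the input. A quantitative theory of expressivity has to count them.

Wu, Yao, Zhang and Zhai [2] showed that a deep QNN with one readout qubit expresses any normalized observable when the inputs span at most half of the Hilbert space. With replicas this covers polynomial targets [3], and they left a universal approximation theorem as a goal. Later work replaced the ancilla by a random layer [4], and proved that a single qubit interacting with sufficiently many replicas approximates any continuous target [5]. These results do not determine the number of replicas needed. Error bounds such as those of Ref. [6] concern classical inputs. For targets that are already $t$-replica observables of bounded norm and take values in $[-1,1]$, the optimal de Finetti theorem [7] implies an error $O(t\sqrt d/k)$.

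Here we give matching upper and lower bounds for general smooth targets, jointly in the dimension, the accuracy and the margin. To our knowledge this is the first such theorem for quantum inputs. Several tools have classical ancestors. Iterated bias correction and the scale $(d/k)^{s/2}$ appear in the estimation of smooth functionals [8], and a similar iteration gives Bernstein polynomials with controlled coefficients [9]. Logarithmic gains from polynomial approximation are known in distribution estimation [10]. Our polynomial kernel is of Jackson type [11].

## Results

Let $d\ge2$, with $d=2^n$ for an $n$-qubit input. A $k$-replica QNN applies a quantum operation to $\psi^{\otimes k}$ and measures a readout with outcomes in $[-1,1]$. Its output is the expectation value

$$Q_O(\psi)=\langle\psi^{\otimes k}|O|\psi^{\otimes k}\rangle,\qquad O=O^\dagger,\quad\|O\|\le1. \tag{1}$$

This form allows arbitrary ancillas, intermediate measurements and sequential uploading. Conversely, for $d=2^n$ and $k\ge3$ the symmetric subspace has at most half the total dimension. By Ref. [2], every function (1) is then realized by a unitary circuit with one readout qubit and no ancilla.

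Fix $s>0$ and $\Lambda\ge1$, and write $s=p+\alpha$ with $p$ an integer and $0<\alpha\le1$. For a real function on $\mathbb C^d=\mathbb R^{2d}$, the $C^s$ norm is the largest of the sup norms of its derivatives of orders $0,\dots,p$ and the $\alpha$-Hölder constant of its $p$th derivative. Derivatives are normed as multilinear forms on Euclidean space.

A *target* with margin $\delta$ is a phase-invariant function $f$ on unit vectors that satisfies $|f|\le1-\delta$ and extends to $\mathbb C^d$ with $C^s$ norm at most $\Lambda$. Let $k_*$ be the least $k$ such that every target is within $\varepsilon$ of some output (1), uniformly in $\psi$. Norms of functions are sup norms unless labeled. Positive constants $c,C,C_1,C_2$ depend only on $s$ and $\Lambda$, and $\asymp$ means equality up to such constants.

The simplest network estimates the state and evaluates a function $g$ on the estimate. With the covariant measurement [12] and the Haar measure $d\phi$, this corresponds to

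$$O_g=\binom{k+d-1}{k}\int g(\phi)\,|\phi\rangle\langle\phi|^{\otimes k}\,d\phi,\qquad\|O_g\|\le\|g\|.$$

Its output $Bg=Q_{O_g}$ is the Berezin transform of $g$ [12,13]. Explicitly,

$$Bg(\psi)=\mathbb E\,g(\cos t\,\psi+\sin t\,\chi), \tag{2}$$

where $\chi$ is a uniformly random unit vector orthogonal to $\psi$ and, independently, $\sin^2t\sim\mathrm{Beta}(d-1,k+1)$. With the rising factorial $(x)_j$, we have $\mathbb E\sin^{2j}t=(d-1)_j/(k+d)_j$. Jensen's inequality then gives

$$\mathbb E\,t^s\le C(d/k)^{s/2}. \tag{3}$$

The choice $g=f$ therefore handles Lipschitz targets with $O(d/\varepsilon^2)$ replicas. It cannot beat order $d/\varepsilon$ however smooth the targets are, since $f=|\langle0|\psi\rangle|^2$ already has error $(d-1)/(k+d)$. The optimal count is as follows.

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(s,\Lambda)>0$ such that, for all $d\ge2$, $0<\varepsilon\le\varepsilon_0$ and $0\le\delta\le1/2$,*

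$$k_*\asymp k_1+k_2,\qquad k_1=\frac{d^2\varepsilon^{-2/s}}{d+L},\qquad k_2=\frac{\sqrt{d\min(d,L)}}{\delta+\varepsilon}, \tag{4}$$

*where $L=\ln(e+\delta/\varepsilon)$. In particular,*

$$k_*\asymp\frac{d}{\varepsilon^{2/s}}+\frac{\sqrt d}{\varepsilon}\quad(\delta=0),\qquad\qquad k_*\asymp\frac{d^2\varepsilon^{-2/s}}{d+\ln(1/\varepsilon)}\quad(\delta=\tfrac12).$$

We will often use $\varepsilon e^L=\delta+e\varepsilon$ and $1\le L\le\ln(e+1/\varepsilon)$. For small $\varepsilon_0$ these give

$$k_1\ge d\varepsilon^{-1/s}\ge c\,[d+\ln(1/\varepsilon)]. \tag{5}$$

They also give $k_2\le Ck_1$ when $s\le2$.

We prove sufficiency first. Assume $k\ge K(k_1+k_2)$ for a large constant $K=K(s,\Lambda)$. It suffices to construct $g$ with $\|g\|\le1$ and $\|Bg-f\|\le\varepsilon$.

### *Bias Removal*

Call an operator $M$ *isotropic* if it has the form (2) with some distribution of the angle $t\in[0,\pi/2]$. Such operators contract the sup norm and commute with unitary rotations of the state. They also commute with each other, being diagonal in the decomposition of functions into spherical harmonics [14]. Put $m=\lceil s/2\rceil$.

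**Lemma 1.** *For every isotropic $M$ and every target $f$, $\|(I-M)^mf\|\le C\,\mathbb E\,t^s$.*

*Proof.* Write $\psi=Ve_1$ with $V$ unitary. Let $X=|\chi\rangle\langle e_1|-|e_1\rangle\langle\chi|$, with $\chi\perp e_1$ uniformly random. Then $Mf(Ve_1)=\mathbb Ef(Ve^{tX}e_1)$ for every $V$, and $X$ has the same law as $-X$. Take independent copies $(t_i,X_i)$ and set

$$H(\tau_1,\dots,\tau_m)=f(Ve^{\tau_1X_1}\cdots e^{\tau_mX_m}e_1).$$

Iterating the formula for $M$ gives

$$(I-M)^mf(\psi)=(-\tfrac12)^m\,\mathbb E\,[D_1\cdots D_mH](0),$$

where $D_i$ is the central second difference in $\tau_i$ with step $t_i$.

Since $\|X_i\|=1$, the chain rule bounds the $C^s$ norm of $H$ independently of $d$. The Taylor polynomial of $H$ has degree $p\le2m-1$. Each of its monomials thus has degree at most one in some variable and is annihilated by $D_1\cdots D_m$. The Taylor remainder contributes at most $C\sum_it_i^s$. ∎

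Define

$$g_0=\sum_{j=0}^{m-1}(I-B)^jf,\qquad r=(I-B)^mf.$$

Summing the geometric series and using (3),

$$Bg_0=f-r,\qquad\|r\|\le C(d/k)^{s/2}. \tag{6}$$

If $s\le2$, then $g_0=f$. If $s>2$, Lemma 1 with smoothness $2$ gives

$$\|g_0-f\|\le a:=C_1d/k. \tag{7}$$

The construction now depends on whether $L\le d$ or $L>d$.

### *Clipping*

Suppose $L\le d$. Then $k\ge Kd\varepsilon^{-2/s}/2$, so $\|r\|\le\varepsilon/8$. For $s\le2$ we are done.

For $s>2$, the function $g_0$ may leave the readout range, and we let $g$ be $g_0$ clipped to $[-1,1]$. The overshoot can be of order $d/k$, but we show that its average is much smaller. It suffices to prove

$$B\,(g_0-1-\varepsilon/4)_+\le\varepsilon/8. \tag{8}$$

Indeed, the same bound for $-f$ then gives $\|Bg-f\|\le\varepsilon/8+2(3\varepsilon/8)<\varepsilon$. By (7), the left side of (8) vanishes unless $\delta<a$ and $\varepsilon<4a$, so we assume both.

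Put $u=\sqrt{1+a-g_0}$. Because $B$ commutes with rotations, $g_0$ has second derivative bounded by $C$ along every curve $e^{tX}\psi$ with $X$ anti-Hermitian and $\|X\|=1$. A nonnegative function $y$ on $\mathbb R$ with $|y''|\le C$ obeys $y'^2\le2Cy$. Hence $u$ is $C$-Lipschitz on the unit sphere.

The random state in (2) has the law of $|\zeta|\psi+\xi$, where $(\zeta,\xi)$ is uniform on the unit sphere of $\mathbb C^{k+1}\oplus\psi^\perp$. This parametrization is $1$-Lipschitz. Lévy's concentration inequality [15] gives, for $u$ evaluated at the random state,

$$\Pr(|u-\mathbb Eu|>x)\le2e^{-ckx^2},\qquad\operatorname{Var}u\le C/k.$$

Set $a'=a-\varepsilon/4>0$ and $\Delta=(\delta+\varepsilon)/16\le a$. By (6),

$$\mathbb Eu^2=1+a-f(\psi)+r(\psi)\ge a'+2\Delta.$$

Since $k\ge K/(\delta+\varepsilon)$, the variance is at most $\Delta$. Therefore

$$\mathbb Eu-\sqrt{a'}\ge\sqrt{a'+\Delta}-\sqrt{a'}\ge x_0:=\frac{\Delta}{3\sqrt a}.$$

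The left side of (8) equals $\mathbb E(a'-u^2)_+$, which is at most

$$2\sqrt a\;\mathbb E(\sqrt{a'}-u)_+\le4\sqrt a\int_{x_0}^\infty e^{-ckx^2}dx\le C\frac{\sqrt d}{k}\exp\!\Big[-\frac{ck^2(\delta+\varepsilon)^2}{d}\Big].$$

We have $k(\delta+\varepsilon)\ge K\sqrt{dL}$ and $\delta+\varepsilon\le\varepsilon e^L$. The last expression is thus at most $CK^{-1}\varepsilon e^{L-cK^2L}$, which proves (8) for large $K$.

### *Deconvolution*

Suppose $L>d$. Then $L>2$, so $\delta\ge\varepsilon e^L/2\ge\varepsilon$. Hence $k\ge Kd/(2\delta)$, and $\|g_0\|\le1-\delta/2$ by (7). Now $r$ may exceed $\varepsilon$, and we spend the remaining margin to cancel it. This requires inverting $B$ on polynomials.

**Lemma 2.** *If $P$ is a real polynomial of degree $\ell\le k/5$ in $|\psi\rangle\langle\psi|$, there is $g_1$ with $Bg_1=P$ and $\|g_1\|\le2^de^{3\ell^2/k}\|P\|$.*

*Proof.* The polynomial $P$ is a sum of spherical harmonics of degrees $j\le\ell$. Averaging over $\chi$ at a fixed angle $t$ multiplies the degree-$j$ component by ${}_2F_1(-j,j+d-1;d-1;\sin^2t)$ [14]. So the average of $P$ is $p_\psi(\sin^2t)$, where $p_\psi$ is a polynomial of degree at most $\ell$, bounded by $\|P\|$ on $[0,1]$.

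By the moments of $\sin^2t$ and the Chu–Vandermonde identity, $B$ has eigenvalues

$${}_2F_1(-j,j+d-1;k+d;1)=\frac{(k+1-j)_j}{(k+d)_j}.$$

Take $\tau\ge0$ with $\tanh^2\tau\sim\mathrm{Beta}(d-1,k+1)$, and define

$$g_1(\psi)=\mathbb E\,p_\psi(-\sinh^2\tau).$$

For $i\le k$ we have $\mathbb E(-\sinh^2\tau)^i=(d-1)_i/(-k)_i$. The map $P\mapsto g_1$ therefore has eigenvalues

$${}_2F_1(-j,j+d-1;-k;1)=\frac{(k+d)_j}{(k+1-j)_j},$$

and $Bg_1=P$.

Chebyshev's bound on the growth of a polynomial outside an interval gives $|p_\psi(-\sinh^2\tau)|\le e^{2\ell\tau}\|P\|$. From $\ln\cosh\tau\ge\frac25\min(\tau,\tau^2)$ and $\ell\le k/5$ we get $e^{2\ell\tau}\le e^{3\ell^2/k}\cosh^k\tau$. Finally,

$$\mathbb E\cosh^k\tau=\prod_{i=1}^{d-1}\frac{k+i}{k/2+i}\le2^d.\qquad∎$$

To approximate $r$ by a polynomial, fix an integer $\nu\ge1$ and put $\gamma=2d-2+\lceil s\rceil$. Let $J$ be the isotropic operator for which $w=\sin t$ has density proportional to

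$$\Big(\frac{\sin\nu t}{\nu\sin t}\Big)^{2\gamma}w^{2d-3}.$$

Here $w^{2d-3}$ is the Haar weight. The first factor is a polynomial of degree less than $\gamma\nu$ in $\cos^2t=|\langle\phi|\psi\rangle|^2$, so the range of $J$ consists of polynomials of degree less than $\gamma\nu$.

The first factor is at least $(2/\pi)^{2\gamma}$ for $w\le1/\nu$, and at most $(\nu w)^{-2\gamma}$ everywhere. With $q=2d-2+s\le\gamma$, the region $w\ge4/\nu$ thus contributes to $\mathbb Ew^s$ at most

$$\nu^{-s}\Big(\frac\pi2\Big)^{2\gamma}4^{q-2\gamma}\,\frac{2d-2}{2\gamma-q}\le\nu^{-s}.$$

Hence $\mathbb Et^s\le C\nu^{-s}$.

Set $P=r-(I-J)^mr$, which lies in the range of $J$. Lemma 1 gives

$$\|r-P\|=\|(I-B)^m(I-J)^mf\|\le C\nu^{-s}\le\varepsilon$$

for a suitable $\nu\le C\varepsilon^{-1/s}$. The degree of $P$ is $\ell\le Cd\varepsilon^{-1/s}$, and $\|P\|\le2^m\|r\|$.

For large $K$, the assumption $k\ge Kk_1$ and (5) give

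$$\ell\le k/5,\qquad3\ell^2/k\le L/10,\qquad(d/k)^{s/2}\le\varepsilon(L/K)^{s/2}.$$

Since $2^d\le e^{0.7L}$, Lemma 2 yields

$$\|g_1\|\le CK^{-s/2}L^{s/2}e^{0.8L}\varepsilon\le\varepsilon e^L/4\le\delta/2.$$

Thus $g=g_0+g_1$ satisfies $\|g\|\le1$ and $\|Bg-f\|=\|P-r\|\le\varepsilon$. This completes the upper bound.

### *Resolution Limit*

Now assume that $k$ replicas suffice for every target. Both lower bounds use the positivity of $A=I-O$, which satisfies $0\le A\le2$. Put $N=d-1$. We first show $k\ge ck_1$.

Use the chart $\psi_z=(1,z)/\sqrt{1+|z|^2}$ with $z\in\mathbb C^N$, and set

$$R=\min\Big\{\frac16,\sqrt{\frac{d+L}{k}}\Big\},\qquad h=C_2\varepsilon^{1/s}.$$

The ball $|z|\le R$ contains $\mathcal N\ge(R/4h)^{2N}$ points $z_j$ at mutual distance at least $4h$. In this ball,

$$\sqrt{1-|\langle\psi_z|\psi_{z'}\rangle|^2}\ge\tfrac{36}{37}|z-z'|. \tag{9}$$

Let $\Pi_j$ project onto $\psi_{z_j}^\perp$. For $v\in\mathbb C^d$ define

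$$\beta_j(v)=\beta(|\Pi_jv|^2/h^2)\,\omega(|v|^2).$$

Here $\beta$ and $\omega$ are fixed smooth functions with values in $[0,1]$, with $\beta(0)=\omega(1)=1$. The function $\beta$ vanishes on $[1,\infty)$, and $\omega$ is supported in $[1/2,2]$.

By (9), the bumps $\beta_j$ have disjoint supports. Their derivatives of order $i\le p+1$ are at most $Ch^{-i}$, so any sum of distinct bumps has $C^s$ norm at most $Ch^{-s}$. For large $C_2$ and small $\varepsilon_0$, the function

$$f_S=1-\delta-6\varepsilon\sum_{j\in S}\beta_j$$

is therefore a target for every index set $S$.

If $Q_O$ approximates $f_S$, then $0\le Q_A\le\delta+7\varepsilon\le\Gamma:=3\varepsilon e^L$. For a unit vector $\hat z$, the function $w\mapsto Q_A(\psi_{w\hat z})$ of a real variable has the analytic continuation

$$q(w)=\frac{\langle(1,\bar w\hat z)^{\otimes k}|A|(1,w\hat z)^{\otimes k}\rangle}{(1+w^2)^k}.$$

The Cauchy–Schwarz inequality for $A\ge0$ gives

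$$|q(w)|\le\Gamma\Big(\frac{1+|w|^2}{1-|w|^2}\Big)^k\le\Gamma e^{3k|w|^2}\qquad(|w|\le\tfrac12). \tag{10}$$

Apply Cauchy's estimates on the circle $|w|=eR$, for each direction $\hat z$. They show that on $|z|\le R$ the function $Q_A(\psi_z)$ differs from its Taylor polynomial of degree $\ell=\lceil25(d+L)\rceil$ by at most $\Gamma e^{23(d+L)-\ell}\le\varepsilon$. So, for every $S$, some polynomial of degree at most $\ell$ in $2N$ real variables is within $2\varepsilon$ of $\delta+6\varepsilon\mathbf 1_S(j)$ at each $z_j$.

Suppose $\mathcal N>\binom{\ell+2N}{2N}$. Then a nonzero real vector $\lambda$ satisfies $\sum_j\lambda_jP(z_j)=0$ for all such polynomials $P$, and in particular $\sum_j\lambda_j=0$. The choice $S=\{j:\lambda_j>0\}$ gives $3\varepsilon\|\lambda\|_1\le2\varepsilon\|\lambda\|_1$, a contradiction.

Using $\binom ab\le(ea/b)^b$, we conclude that

$$R\le Ch\,\frac{d+L}{d}. \tag{11}$$

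For small $\varepsilon_0$ the right side is below $1/6$. Hence $R=\sqrt{(d+L)/k}$, and (11) becomes $k\ge ck_1$.

### *Uncertainty Limit*

A single infinitely smooth target forces $k\ge ck_2$. Write $v=(v_0,v')\in\mathbb C\oplus\mathbb C^N$. Let $G(v)$ be $|\operatorname{Im}(v'/v_0)|^2$ times fixed smooth cutoffs in $|v_0|^2$ and $|v|^2$. The cutoffs equal $1$ on unit vectors with $|v_0|^2\ge1/2$, and their product vanishes unless $|v_0|^2\ge1/4$ and $|v|^2\le2$. The derivatives of $G$ are bounded independently of $d$. Thus

$$f=1-\delta-\kappa G$$

is a target for a small constant $0<\kappa\le1/7$. Let $Q_O$ approximate it.

We first pass to bosonic modes. Put $\bar n=2k+N+8\ln(1/\varepsilon)$. By the previous bound and (5), $\bar n\le Ck$.

On the Fock space of $d$ modes, define $\tilde A$ in each sector with $j\ge k$ particles as the compression of $A\otimes I^{\otimes(j-k)}$. Let it vanish in the other sectors. A coherent state with amplitude vector $v$ then has

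$$\langle v|\tilde A|v\rangle=\Pr[\mathrm{Poisson}(|v|^2)\ge k]\;Q_A(v/|v|).$$

Fixing the first mode in the coherent state of amplitude $\sqrt{\bar n}$ leaves an operator $0\le\hat A\le2$ on $N$ modes. For a coherent state of amplitude $z=x+iy\in\mathbb C^N$,

$$\Big|\langle z|\hat A|z\rangle-\delta-\frac{\kappa|y|^2}{\bar n}\Big|\le3\varepsilon+2e^{|z|^2-\bar n}. \tag{12}$$

Indeed, for $|z|^2\le\bar n$ the error is at most $\varepsilon+2e^{-\bar n/8}\le3\varepsilon$, by the Poisson tail bound. For $|z|^2>\bar n$ it is at most $2|z|^2/\bar n\le2e^{|z|^2-\bar n}$.

Now average (12) over independent centered Gaussian components of $x$ and $y$, with variances $1/4$ and $(\theta-1)/8$ respectively, where $1\le\theta\le2$. Since $\mathbb Ee^{|z|^2}\le2^N$, the averaged error is at most $5\varepsilon$.

A coherent state has quadrature variances $(1/4,1/4)$, so each averaged mode is Gaussian with variances $(1/2,\,1/8+\theta/8)$. A Gaussian state is determined by its first two moments [16]. The averaged state is therefore also a mixture of pure squeezed states with variances $(1/2,1/8)$, displaced in the second quadrature by a centered Gaussian vector $\xi$ of covariance $\theta I/8$.

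The expectation of $\hat A$ in each squeezed state lies in $[0,2]$. Average it over the direction of $\xi$ and call the result $\Phi(4|\xi|^2)$. The variable $4|\xi|^2$ has the law of $\theta W$, where $W$ is Gamma distributed with shape $\mu=N/2$ and unit scale. We obtain

$$\big|\mathbb E\,\Phi(\theta W)-\delta-b(\theta-1)\big|\le5\varepsilon\quad(1\le\theta\le2),\qquad b=\frac{\kappa N}{8\bar n}. \tag{13}$$

The linear function in (13) becomes negative when continued to $\theta<1-\delta/b$, while $\Phi$ is nonnegative. The next lemma makes this conflict quantitative.

**Lemma 3.** *Let $\Phi\ge0$ be bounded and satisfy (13), and put $\sigma=b/\sqrt\mu$. For every $0<v\le\sqrt\mu/10$,*

$$\sigma v\le\max\{3\delta,\;C\varepsilon e^{78v^2}\}.$$

*Proof.* Assume $\delta\le\sigma v/3$. Let $X=(W-\mu)/\sqrt\mu$ and

$$Z(w)=\mathbb Ee^{wX}=e^{-w\sqrt\mu}(1-w/\sqrt\mu)^{-\mu}.$$

Expanding the logarithm shows that $|Z(w)|\le e^{|w|^2}$ for complex $|w|\le\sqrt\mu/2$. Define

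$$H(w)=\mathbb E[\Phi(W)e^{wX}],\qquad H_0(w)=Z(w)\Big(\delta+\frac{\sigma w}{1-w/\sqrt\mu}\Big).$$

Exponential tilting rescales $W$ by $\theta=(1-w/\sqrt\mu)^{-1}$. Hence (13) gives $|H-H_0|\le5\varepsilon e^{v^2}$ on $[0,v]$.

Choose an even integer $\ell\in[37v^2+6,\,37v^2+8]$. For a function $F$, let $\mathcal EF$ be the value at $-v$ of its interpolating polynomial at the nodes $0,v/\ell,\dots,v$. With $D$ the forward difference of step $v/\ell$, Newton's formula reads

$$\mathcal EF=\sum_{i=0}^\ell\binom{\ell+i-1}{i}(-D)^iF(0).$$

In particular, $|\mathcal EF|\le8^\ell\max_{[0,v]}|F|$.

For $F(w)=e^{wX}$, this sum is the degree-$\ell$ Taylor polynomial of $Y^{-\ell}$ about $Y=1$, evaluated at $Y=e^{vX/\ell}$. If $Y\le1$, all its terms are nonnegative. If $Y>1$, it exceeds $Y^{-\ell}$, because the derivative of odd order $\ell+1$ is negative. Since $\Phi\ge0$, it follows that $\mathcal EH\ge0$.

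On the disc $|w|\le5v$ we have $|H_0|\le11\sigma ve^{25v^2}$. The interpolation remainder formula, with Cauchy's estimate on circles of radius $4v$, gives

$$|\mathcal EH_0-H_0(-v)|\le11\sigma v\,e^{25v^2}\,2^{-\ell-1}\le\tfrac{11}{128}\sigma v.$$

Jensen's inequality gives $Z(-v)\ge1$, so $H_0(-v)\le(\frac13-\frac{10}{11})\sigma v$. Thus $\mathcal EH_0\le-\sigma v/3$, and

$$0\le\mathcal EH\le-\sigma v/3+5\varepsilon\,8^\ell e^{v^2}.$$

Since $8^\ell e^{v^2}\le8^8e^{78v^2}$, the claim follows. ∎

Take $v=\sqrt{\min(\mu,L)}/10$. Then $\varepsilon e^{78v^2}\le\varepsilon e^L=\delta+e\varepsilon$, so $\sigma v\le C(\delta+\varepsilon)$. On the other hand, $\sigma\ge c\sqrt d/k$ and $v\ge c\sqrt{\min(d,L)}$. Hence $k\ge ck_2$, which completes the proof of Theorem 1. ∎

### *Mixed States*

For mixed inputs the output is $\operatorname{Tr}(O\rho^{\otimes k})$ with $\|O\|\le1$.

**Theorem 2.** *Let $0<s\le1$. Consider all functions on $d$-dimensional density matrices with $|f|\le1-\delta$ and $|f(\rho)-f(\rho')|\le\|\rho-\rho'\|_1^s$. For $d\ge2$, $0<\varepsilon\le\varepsilon_0(s)$ and $0\le\delta\le1/2$, the optimal number of replicas is*

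$$k_*\asymp\frac{d^4\varepsilon^{-2/s}}{d^2+L}.$$

*Proof.* The function $\Psi\mapsto f(\operatorname{Tr}_2|\Psi\rangle\langle\Psi|)$ on unit vectors of $\mathbb C^d\otimes\mathbb C^d$ has Hölder constant at most $2$. By McShane's extension theorem it is a target with $\Lambda=2$.

There is a quantum channel, independent of $\rho$, that maps $\rho^{\otimes k}$ to the average of $|\Psi\rangle\langle\Psi|^{\otimes k}$ over uniformly random purifications $\Psi$ of $\rho$ [17]. Following it by the network of Theorem 1 in dimension $d^2$ proves the upper bound.

For the lower bound we repeat the resolution argument in the space of traceless Hermitian matrices, of real dimension $D=d^2-1$. Use the states $\rho_E=(I+E)/d$ with $\|E\|\le R$, where

$$R=\min\Big\{\frac16,\sqrt{\frac{d^2+L}{k}}\Big\},\qquad h=(6\varepsilon)^{1/s}.$$

On the Hilbert–Schmidt unit sphere of this space, the mean operator norm is at most $C/\sqrt d$ [15]. The unit ball of the trace norm therefore has volume radius at most $C/\sqrt d$, by Urysohn's inequality. The unit ball of the operator norm has volume radius at least $c\sqrt d$, by polar integration and Jensen's inequality. Comparing volumes yields at least $(cR/h)^D$ of these states, denoted $\rho_j$, separated by $h$ in trace norm.

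The functions

$$f_S(\rho)=1-\delta-\max_{j\in S}\big(6\varepsilon-\|\rho-\rho_j\|_1^s\big)_+$$

are admissible and take the values $1-\delta-6\varepsilon\mathbf 1_S(j)$ at $\rho_j$. If $O$ approximates $f_S$, then $A=I-O\ge0$ has output at most $\Gamma$ on every state.

Let $E$ be traceless and Hermitian with $\|E\|\le1$, and let $w$ be complex. The diagonal entries of $A$ in the product eigenbasis of $E$ are nonnegative. Hence

$$\big|\operatorname{Tr}A\rho_{wE}^{\otimes k}\big|\le\operatorname{Tr}A|\rho_{wE}|^{\otimes k}\le\Gamma\,(\operatorname{Tr}|\rho_{wE}|)^k\le\Gamma(1+|w|^2)^{k/2}.$$

The last step uses the Cauchy–Schwarz inequality and $\operatorname{Tr}E=0$. This bound replaces (10). The Taylor approximation and the dimension count then give (11) with $d^2$ in place of $d$, which is the claimed lower bound. ∎

## Conclusion and Outlook

We have determined, up to constants, how many replicas a QNN needs in order to be universal at a given smoothness. The cost has two sources. The network must resolve the input to a distance $\varepsilon^{1/s}$, which costs $k_1$ replicas. It must also keep its observable within the readout range despite quantum fluctuations, which costs $k_2$. Additional ancillas or depth cannot reduce either cost.

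This gives a simple design rule. If the labels fill the readout range, smoothness lowers the count only until it reaches $\sqrt d/\varepsilon$. Scaling the labels by a factor of one half removes that floor and, at high accuracy, gains a further logarithm. In all cases the count is at least of order $d=2^n$, so an efficient network must exploit more structure in its target than smoothness.

Our bounds concern the expectation value of the readout in a circuit of unrestricted depth. They do not count gates or the repetitions needed to estimate that expectation. The tradeoff between replicas and gates, the sharp constants in (4), and the optimal count for mixed-state targets with $s>1$ remain open.
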